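# Sharp ordinal partition relations under CH

Claude

*Autonomous unpublished manuscript*

**Abstract.** Shelah proved that CH is consistent with $2^{\aleph_1}$ being arbitrarily large and $2^{\aleph_1}\not\to(\omega_1\cdot\omega)^2_2$. We strengthen his colouring to one with $\aleph_1$ colours, and in the same model we obtain $\omega_3\not\to(\omega_1+\omega)^2_4$. The number four is optimal: we prove that CH implies $\omega_3\to(\omega_1+\alpha)^2_3$ for every countable $\alpha$. This answers a question of Baumgartner, Hajnal and Todorcevic.

## 1. Introduction

We use the standard arrow notation, with ordinal goals. For sets of ordinals, $A<B$ means that every element of $A$ is below every element of $B$. Functions on unordered pairs are written as symmetric functions of two variables.

### Previous results

Assume CH. If $2^{\aleph_1}=\aleph_2$, the Erdős–Rado theorem gives $\omega_3\to(\omega_2)^2_{\omega_1}$. Baumgartner asked whether CH alone gives $\omega_3\to(\alpha)^2_2$ for all $\alpha<\omega_2$. The best results known to me are the following.

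* Shelah [Sh, Theorem 1] showed that if $\lambda^{\aleph_1}=\lambda$, then a $\sigma$-closed $\aleph_2$-c.c. forcing gives $2^{\aleph_1}=\lambda$ and $\lambda\not\to(\omega_1\cdot\omega)^2_2$. His Remark 1A extends this to $\lambda\not\to[\omega_1\cdot\omega]^2_{\aleph_0}$.
* Shelah also proved $\omega_3\to(\omega_1\cdot n)^2_2$ for finite $n$. For $k$ colours, he sketched a proof of $\omega_{2k+1}\to(\omega_1\cdot n)^2_k$ [Sh, §4].
* Baumgartner, Hajnal and Todorcevic [BHT] proved $\omega_2\to(\omega_1+n)^2_k$ and $\omega_2\cdot\omega\to(\omega_1\cdot n)^2_2$ for finite $n,k$. They asked whether CH implies
$$\omega_3\to(\omega_1+\omega)^2_3 .$$
* At $\omega_2$, the relation $\omega_2\not\to(\omega_1+\omega)^2_2$ is consistent with GCH. This goes back to Hajnal and the method of Prikry [Pr]. See [So, Theorem 2.6] for a stronger form.

I know of no earlier result giving a negative relation at $\omega_3$, under CH and with finitely many colours, for a balanced goal below $\omega_1\cdot\omega$.

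### New results

**Theorem A.** Assume CH and $\lambda^{\aleph_1}=\lambda$, with $\lambda$ infinite. There is a $\sigma$-closed $\aleph_2$-c.c. forcing of size $\lambda$ which forces CH and $2^{\aleph_1}=\lambda$, and adds $c:[\lambda]^2\to\omega_1$ with the following property.

**(a)** If $A_0<A_1<\cdots$ are uncountable subsets of $\lambda$, then $c$ takes every value on $\bigcup_{l<m<\omega}A_l\times A_m$.

If also $\lambda\ge\aleph_3$ and $\square_{\omega_2}$ holds, the forcing can be chosen to add a graph $E$ on $\omega_3$ as well, with the following property.

**(b)** If $A<B$ are subsets of $\omega_3$, $A$ is uncountable, $B$ is infinite, and $A\cup B$ is a clique or an independent set of $E$, then $c$ takes every value on $A\times B$.

The forcing preserves cardinals and cofinalities. All the hypotheses hold in $L$ for every regular $\lambda\ge\aleph_3$.

**Theorem B.** If $\kappa$ is regular and uncountable, $\alpha<\kappa$ and $1\le n<\omega$, then
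$$(2^{<\kappa})^{+n}\to(\kappa+\alpha)^2_{2n-1}.$$
In particular, CH implies $\omega_3\to(\omega_1+\alpha)^2_3$ for all $\alpha<\omega_1$.

**Corollary.** If ZFC is consistent, so is ZFC + CH with $2^{\aleph_1}$ arbitrarily large and
$$2^{\aleph_1}\not\to[\omega_1\cdot\omega]^2_{\aleph_1},\qquad
\omega_3\not\to(\omega_1+\omega)^2_4,\qquad
\omega_3\not\to(\omega_1\cdot\omega,\ \omega_1+\omega,\ \omega_1+\omega)^2 .$$

*Proof.* The first relation follows from (a). For the second, colour a pair by whether it lies in $E$ and whether $c$ vanishes on it, and use (b). For the third, use the classes "$c\neq0$", "$c=0$ and in $E$", and "$c=0$ and not in $E$". ∎

The first relation has the largest possible number of colours. The second is optimal under CH in all three parameters. By Theorem B, $4$ cannot be replaced by $3$, and $\omega_3$ cannot be replaced by $\omega_4$. By [BHT], $\omega_1+\omega$ cannot be lowered.

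Part (a) refines Shelah's method of conditions with promises. Part (b) needs a new construction, given in Sections 2 and 3. Theorem A is proved in Section 4. Section 5 proves Theorem B and can be read independently.

## 2. Good pairs

In Sections 2 and 3 we assume CH and $\square_{\omega_2}$.

Fix a square sequence $\langle C_\beta:\beta<\omega_3\rangle$. Thus $C_{\beta+1}=\{\beta\}$. For limit $\beta$, the set $C_\beta$ is club in $\beta$, has order type at most $\omega_2$, and satisfies $C_\gamma=C_\beta\cap\gamma$ at each of its limit points $\gamma$.

Todorcevic's function is defined by $\rho^*(x,x)=0$ and, for $x<y$,
$$\rho^*(x,y)=\max\bigl(\{\operatorname{otp}(C_y\cap x),\ \rho^*(x,\min(C_y\setminus x))\}\cup\{\rho^*(\xi,x):\xi\in C_y\cap[\Lambda,x)\}\bigr).$$
Here $\Lambda$ is the largest limit point of $C_y$ that is at most $x$, or $0$ if there is none. Put $\rho(x,x)=0$, and $\rho(x,y)=\rho(y,x)=\rho^*(x,y)+1$ for $x<y$. The values of $\rho$ lie below $\omega_2$.

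We quote two standard facts [To, §7.3]. The first combines the two subadditivity inequalities.

**(R1)** If $x<y$ and $x<z$, then $\rho(x,y)\le\max\{\rho(x,z),\rho(y,z)\}$.

**(R2)** For $z<\omega_3$ and $\nu<\omega_2$, the set $\{x<z:\rho(x,z)\le\nu\}$ has size at most $\aleph_1$.

Applying (R1) twice gives
$$x<y,\quad x<z,\quad \rho(y,z)<\rho(x,z)\quad\Longrightarrow\quad\rho(x,y)=\rho(x,z).\tag{1}$$

We also need the following.

**(R3)** $\rho(x,s)\ge\operatorname{otp}(C_s\cap x)$ for $x<s$. If $s'$ is a limit point of $C_s$, then $\rho(x,s')=\rho(x,s)$ for $x<s'$.

**(R4)** If $s'\le y$ and $s'$ is a limit ordinal, then $\rho(x,y)\ge\rho(x,s')$ for all sufficiently large $x<s'$.

Property (R3) is immediate from the definition. We prove (R4) by induction on $y$. It is clear if $y=s'$, or if $s'$ is a limit point of $C_y$. Otherwise let $y'=\min(C_y\setminus s')<y$. For large $x<s'$ we have $\min(C_y\setminus x)=y'$, so $\rho(x,y)\ge\rho(x,y')$, and the induction hypothesis applies.

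Given countable $u^0,u^1\subseteq\omega_3$, write
$$r=u^0\cap u^1,\qquad t^e=u^e\setminus r,\qquad V^e=\{0\}\cup\rho[u^e\times u^e],\qquad R=V^0\cap V^1 .$$
A pair is *cross* if it has one point in $t^0$ and one in $t^1$. Call $(u^0,u^1)$ *good* if the following hold.

**(D1)** There is an order isomorphism $h:u^0\to u^1$, fixing $r$ pointwise, such that $\rho(x,y)\le\rho(x',y')$ if and only if $\rho(hx,hy)\le\rho(hx',hy')$.

**(D2)** $R<V^e\setminus R$ for $e=0,1$, and $V^0\setminus R<V^1\setminus R$.

**(D3)** If $x\in t^e$, $z\in r$ and $x<z$, then $\rho(x,z)\notin R$.

**(D4)** If $x<y$ is a cross pair, then $\rho(x,y)$ exceeds every element of $R$, and $\rho(x,y)\ge\rho(x,z)$ for every $z\in r$ above $x$.

The next lemma is a variant of Todorcevic's unboundedness lemmas for $\rho$.

**Lemma 1.** For any countable sets $u_\xi\subseteq\omega_3$ $(\xi<\omega_2)$, there are $\xi<\zeta$ such that $(u_\xi,u_\zeta)$ is good.

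*Proof.* By CH we may thin out so that the $u_\xi$ form a $\Delta$-system with root $r$, their sets of values form a $\Delta$-system with root $R$, and (D1) and (D2) hold for all $\xi<\zeta$. Enumerate $t_\xi=u_\xi\setminus r$ increasingly as $\langle x^i_\xi:i<\vartheta\rangle$.

Take a countably closed $N\prec H(\chi)$ of size $\aleph_1$, with $\omega_1\subseteq N$, containing all these objects and the square sequence. Let $\delta=N\cap\omega_2$. Then $t_\delta\cap N=\emptyset$, since $\delta$ is definable from any element of $t_\delta$.

The union of the $u_\xi$ has an upper bound in $N\cap\omega_3$, so we can set
$$s_i=\min\bigl((N\cap\omega_3)\setminus x^i_\delta\bigr),\qquad s_i'=\sup(N\cap s_i).$$
The ordinal $s_i$ has cofinality $\omega_2$, since otherwise $N$ would meet $[x^i_\delta,s_i)$. The ordinal $s_i'$ has cofinality $\omega_1$ and is a limit point of $C_{s_i}$. Choose $\nu<\delta$ above $R$ and above all $\rho(z,s_i)$ with $z\in r$ and $i<\vartheta$.

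The countable set $t_\delta\cap s_i'$ is bounded in $s'_i$. Hence (R3) and (R4) give $\eta_i\in N\cap s_i$ such that, whenever $\eta_i<x<s_i'$,
$$\rho(x,s_i)>\nu,\qquad\text{and}\qquad \rho(x,y)\ge\rho(x,s_i)\ \text{ for all }y\in t_\delta\text{ above }x .$$
The sequence $\langle(\eta_i,s_i):i<\vartheta\rangle$ belongs to $N$, and $\eta_i<x^i_\delta<s_i$ for all $i$. By elementarity there is $\xi<\delta$ with $\eta_i<x^i_\xi<s_i$ for all $i$. Since $u_\xi\subseteq N$, we have $x^i_\xi<s_i'$.

We check (D3) and (D4) for $(u_\xi,u_\delta)$. If $x=x^i_\xi$ and $x<z\in r$, then (1) gives $\rho(x,z)=\rho(x,s_i)>\nu$. Both properties for this $x$ follow from the choice of $\eta_i$.

Now let $x\in t_\delta$. If $x<y\in u_\xi$, then $\rho(x,y)\ge\delta$, since otherwise (R2) would put $x$ in $N$. All values of $\rho$ on $u_\xi$ are below $\delta$. So by (1), $\rho(x,y)$ is the same for all $y\in u_\xi$ above $x$. Both properties follow again. ∎

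## 3. Frames

Consider triples $(u,\ell,E)$, where $u\subseteq\omega_3$, $\ell:[u]^2\to\omega_1$ is a labelling, and $E$ is a graph on $u$. All points mentioned below range over $u$. Write
$$x\sim_z y\quad\text{if}\quad x,y<z\ \text{ and }\ \ell(x,z)=\ell(y,z).$$
A *tie* is a quintuple $(x,z,v,z',y)$, with repetitions allowed, such that
$$x<y,\qquad x\sim_z v\sim_{z'}y,\qquad \rho(z,z')<\min\{\rho(x,z),\rho(v,z),\rho(y,z')\}.$$
By (1), every tie satisfies
$$\rho(x,z)=\rho(x,z'),\qquad\text{and}\qquad\rho(y,z)=\rho(y,z')\ \text{ if }y<z.\tag{2}$$

The triple is a *frame* if it satisfies the following.

**(F1)** If $x<y$, $x\sim_z y$ and $\rho(x,z)\le\rho(y,z)$, then $xEy$.

**(F2)** If $x<y<y'$ form a triangle of $E$, then $\rho(x,y)\le\rho(y,y')$.

**(F3)** For every tie $(x,z,v,z',y)$:

* (i) $\rho(x,z')\le\rho(x,y)$;
* (ii) if $xEy$ and $y<z$, then $\rho(x,z')<\rho(y,z')$.

**(F4)** There are no $x<s<y<z$ with $x\sim_z y$, $xEs$, $sEy$ and $\rho(s,z)<\min\{\rho(x,z),\rho(y,z)\}$.

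In the application, (F1) controls independent sets and (F2) controls cliques. The other two axioms are needed to preserve (F2) under amalgamation.

Call a tie *reduced* if $v\notin\{x,y\}$ or $z=z'$. It suffices to check (F3) for reduced ties. Indeed, if $v=x$ we can replace $z$ by $z'$, and if $v=y$ we can replace $z'$ by $z$. By (2), the conclusions for the new tie imply those for the old one.

In a reduced tie, each of the pairs
$$\{x,z\},\quad\{v,z\},\quad\{v,z'\},\quad\{y,z'\}\tag{3}$$
has the same label as some different pair.

**Lemma 2.** The union of a chain of frames, each a restriction of the later ones, is a frame. A countable frame can be extended by any one new point of $\omega_3$.

*Proof.* The first statement holds because each instance of an axiom concerns finitely many points. For the second, add no edges, and give the new pairs distinct unused labels. The new point then occurs in no edge, in no reduced tie, and in no relation $x\sim_z y$ with $x\ne y$. So it occurs in no counterexample to an axiom. ∎

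**Lemma 3 (Amalgamation).** Let $(u^0,u^1)$ be good. Suppose that $u^0$ and $u^1$ carry frames, and that $h$ preserves labels, edges and non-edges. Then some frame on $u^0\cup u^1$ restricts to both.

*Proof.* The two frames agree on $r$. Give the cross pairs distinct labels that occur in neither frame. Declare a cross pair $x<y$ to be an edge exactly when
$$x\in t^0,\qquad y\in t^1,\qquad\text{and}\qquad x\sim_z y\ \text{ for some }z\in r.$$
Call such a $z$ a *witness* for the edge. Note that the smaller end of a cross edge always lies in $t^0$.

We use three observations.

**(O1)** If $x\ne y$ and $x\sim_z y$, then neither $\{x,z\}$ nor $\{y,z\}$ is cross. This follows from the choice of labels.

**(O2)** If $x<z\in r$, then $\rho(x,z)$ lies in $R$, $V^0\setminus R$ or $V^1\setminus R$ according as $x$ lies in $r$, $t^0$ or $t^1$. These three sets of values are in increasing order. This is (D2) and (D3).

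**(O3)** If $\{x,y\}$ is cross and $s\in r$ is below both points, then $\rho(s,x)\le\rho(x,y)$. Otherwise (1) gives $\rho(s,x)=\rho(s,y)\in V^0\cap V^1=R$, contrary to (D4).

Let $\pi_e:u^0\cup u^1\to u^e$ be the identity on $u^e$, and $h$ or $h^{-1}$ on the other side. It preserves order, labels and edges on pairs that are not cross.

**Proof of (F1).** Suppose $x,y,z$ satisfy the hypothesis and do not lie in one $u^e$. By (O1), $\{x,y\}$ is cross and $z\in r$. By (O2), $x\in t^0$ and $y\in t^1$. So $xEy$.

**Proof of (F3).** Let $(x,z,v,z',y)$ be a reduced tie. None of the pairs in (3) is cross. Nor is $\{z,z'\}$ cross, since otherwise $v\in r$ and (O3) would give $\rho(v,z)\le\rho(z,z')$. There are four cases.

*Case 1: $\{x,y\}$ is cross.* Some $z^*\in\{z,z'\}$ lies in $r$, since otherwise $x,z,z',y$ would lie on one side. By (2) and (D4),
$$\rho(x,z')=\rho(x,z^*)\le\rho(x,y).$$
If $xEy$ and $y<z$, then $x\in t^0$ and $y\in t^1$. By (2) and (O2),
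$$\rho(x,z')=\rho(x,z^*)<\rho(y,z^*)=\rho(y,z').$$

*Case 2: $\{x,y\}$ is not cross, but $\{x,z'\}$ is.* Then $y,z\in r$. By (O2), $\rho(y,z)<\rho(x,z)$. So (1) and (2) give $\rho(x,y)=\rho(x,z')$, which proves (i).

We show that the hypothesis of (ii) cannot hold. Suppose $xEy$ and $y<z$. Then
$$\rho(z,z')<\rho(y,z')=\rho(y,z)\in R .$$
Let $z'\in t^e$, so that $v\in u^e$, and put $\bar x=\pi_e(x)\in t^e$. Since $\rho(\bar x,z)$ lies above $R$, the quintuple $(\bar x,z,v,z',y)$ is a tie in $u^e$. Also $\bar xEy$. By (2) and (F3)(ii) in $u^e$, we get $\rho(\bar x,z)<\rho(y,z')\in R$. This contradicts (O2).

*Case 3: $\{x,y\}$ is not cross, but $\{y,z\}$ is.* Then $x,z'\in r$, and (ii) follows from (O2). Let $z\in t^e$, so that $v\in u^e$, and put $\bar y=\pi_e(y)\in t^e$. By (2) and (O2),
$$\rho(z,z')<\rho(x,z')<\rho(\bar y,z').$$
Thus $(x,z,v,z',\bar y)$ is a tie in $u^e$, and so $\rho(x,z')\le\rho(x,\bar y)$. Since $x,z'\in r$, (D1) gives $\rho(x,z')\le\rho(x,y)$.

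*Case 4: $x,y,z,z'$ lie in one $u^e$.* If $v\in u^e$, we are done. Otherwise $z,z'\in r$. By (O2), $(x,z,\pi_e(v),z',y)$ is then a tie in $u^e$, and it has the same conclusions.

**Proof of (F4).** Suppose $x<s<y<z$ is a counterexample. It does not lie in one $u^e$.

First suppose $z\in t^e$. By (O1), $x,y\in u^e$, so $s\in t^{1-e}$. Since $\rho(s,z)<\rho(x,z)$, (O3) shows that $x\notin r$. Thus $x<s$ is a cross edge, which forces $e=0$ and $s\in t^1$. Since $s<y$ is an edge, $y\notin t^0$, and so $y\in r$. Now (D4) and (O2) give
$$\rho(s,z)\ge\rho(s,y)\in V^1\setminus R .$$
This contradicts $\rho(s,z)<\rho(x,z)\in V^0$.

Now suppose $z\in r$. If $s\in r$, then by (O2) the map $\pi_0$ produces a counterexample in $u^0$. If $s\in t^1$, then (O2) gives $x,y\in t^1$, so the counterexample lies in $u^1$. Hence $s\in t^0$, and (O2) gives $x,y\notin r$.

Since $x<s$ is an edge, $x\in t^0$. Therefore $y\in t^1$. Let $z'\in r$ be a witness for the edge $sEy$. By (O2), $(x,z,y,z',s)$ is a tie. We have already proved (F3) for the amalgam, and its part (ii), with (2), gives $\rho(x,z)<\rho(s,z)$. This is a contradiction.

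**Proof of (F2).** We need only consider triangles containing a cross edge.

First suppose the triangle consists of $s\in r$ and a cross edge $x<y$, with witness $z$.

* If $s<x$, the required inequality is (O3).
* If $x<s<y$, then $x,s,y,z$ contradict (F4), by (O2).
* If $y<s$, then (R1) and (O2) give $\rho(x,y)\le\max\{\rho(x,s),\rho(y,s)\}=\rho(y,s)$.

Now suppose the triangle $x<y<y'$ has no vertex in $r$. Its vertices in $t^0$ precede its vertices in $t^1$, so $x\in t^0$ and $y'\in t^1$.

If $y\in t^1$, take witnesses $z$ for $xEy$ and $z'$ for $xEy'$. By (O2), $(y,z,x,z',y')$ is a tie. Using (R1), (O2), (2) and (F3)(i), we get
$$\rho(x,y)\le\rho(y,z)=\rho(y,z')\le\rho(y,y').$$

If $y\in t^0$, take witnesses $z$ for $xEy'$ and $z'$ for $yEy'$. Then $(x,z,y',z',y)$ is a tie, with $xEy$ and $y<z$. By (F3)(ii), $\rho(x,z')<\rho(y,z')$. So (R1) and (D4) give
$$\rho(x,y)\le\rho(y,z')\le\rho(y,y').\qquad∎$$

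## 4. Proof of Theorem A

Put $\Omega=\omega_3$ if the extra hypotheses for (b) hold. Otherwise put $\Omega=\emptyset$ and ignore all references to frames and to $\rho$.

Consider $\omega$-sequences of countable subsets of $\lambda$, modulo eventual equality. Choose a representative of each class, and write $\operatorname{rep}(\bar d)$ for the representative of the class of $\bar d$. This familiar device replaces the Erdős–Hajnal algebra used in [Sh].

### 4.1. The forcing

A condition is a tuple $p=(w,c,\ell,E,\mathcal P)$ such that:

* $w\subseteq\lambda$ is countable and $c:[w]^2\to\omega_1$;
* $(w\cap\Omega,\ell,E)$ is a frame;
* $\mathcal P$ is a countable set of promises, all of whose demands are satisfied.

Say that $\gamma$ *hits* $(b,i)$ if $c(\gamma,\beta)=i$ for infinitely many $\beta\in b\setminus\{\gamma\}$. Each promise has a colour $i<\omega_1$ and an infinite *base* $b\subseteq w$. There are two kinds.

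**First kind.** This is a tuple $(i,a,\bar d,n)$. Here $a\subseteq w$, $n<\omega$, and $d_0<d_1<\cdots$ are nonempty subsets of $w$ with $d_m=\operatorname{rep}(\bar d)_m$ for all $m\ge n$. The base is $b=a\cup\bigcup_{m>n}d_m$. The demand is:

> Every $\gamma\in w\setminus d_n$ with $\min d_n\le\gamma<\min d_{n+1}$ hits $(b,i)$.

**Second kind.** This is a tuple $(i,b,I,X)$. Here the base $b=\{\beta_0<\beta_1<\cdots\}\subseteq w\cap\Omega$ has order type $\omega$, the set $I\subseteq\omega_1$ is countable, and $X\subseteq w$. The demand is that every $\gamma\in w$ below $\sup b$ which does not hit $(b,i)$ satisfies both of the following.

> (P1) $\ell(\gamma,\beta_k)\in I$ for all large $k$.
>
> (P2) If $\rho(\gamma,\beta_k)\le\rho(\beta_k,\beta_{k+1})$ for all large $k$, then $\gamma\in X$.

A condition $q$ extends $p$ if $w^p\subseteq w^q$, $\mathcal P^p\subseteq\mathcal P^q$, and the colouring and frame of $p$ are restrictions of those of $q$. Call this forcing $\mathbb P$. It has size $\lambda^{\aleph_0}=\lambda$.

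Whether $\gamma$ satisfies a given demand depends only on $\gamma$, the promise, and the colours and labels between $\gamma$ and the base. With Lemma 2, this shows that the union of an $\omega$-sequence of successively stronger conditions is a condition. So $\mathbb P$ is $\sigma$-closed.

Any $\gamma\in\lambda\setminus w$ can be added to a condition. Extend the frame by Lemma 2 if $\gamma\in\Omega$. Then define $c(\gamma,\cdot)$ so that $\gamma$ hits $(b,i)$ for the base and colour of each of the countably many promises. In doing this, we may prescribe finitely many values of $c(\gamma,\cdot)$ arbitrarily.

Thus a generic filter yields a colouring $c:[\lambda]^2\to\omega_1$ and a frame $(\Omega,\ell,E)$. Every $\gamma<\lambda$ satisfies the demand of every promise occurring in the filter.

### 4.2. The chain condition

Take $\aleph_2$ conditions. By CH we may assume that their domains form a $\Delta$-system with root $r^*$, and that the conditions are pairwise isomorphic. This means that the order isomorphism between any two domains fixes $r^*$, preserves membership in $\Omega$, preserves $c,\ell,E$, and carries one set of promises onto the other. It acts on the components $a,\bar d,b,X$ of promises and leaves $i,n,I$ unchanged. There are only $\aleph_1^{\aleph_0}=\aleph_1$ isomorphism types.

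By Lemma 1, choose two of these conditions $p^0,p^1$ such that $(w^0\cap\Omega,w^1\cap\Omega)$ is good. Take the union of their domains and of their sets of promises, and amalgamate their frames by Lemma 3. It remains to colour the pairs between $w^0\setminus r^*$ and $w^1\setminus r^*$.

Consider all triples $(\gamma,b,i)$ such that, for some $e$:

* $b$ and $i$ are the base and colour of a promise of $p^e$;
* $b\setminus r^*$ is infinite;
* $\gamma\in w^{1-e}\setminus r^*$.

List these countably many triples so that each occurs infinitely often. At each step, give colour $i$ to an uncoloured pair $\{\gamma,\beta\}$ with $\beta\in b\setminus r^*$. Colour the remaining pairs $0$. Then $\gamma$ hits $(b,i)$ for every listed triple.

We must check the demand of a promise of $p^e$, with base $b$ and colour $i$, at a point $\gamma\in w^{1-e}\setminus r^*$. If $b\setminus r^*$ is infinite, it holds by construction.

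Suppose $b\setminus r^*$ is finite, and let $g:w^e\to w^{1-e}$ be the isomorphism. The image promise belongs to $p^{1-e}$, so $\gamma$ satisfies its demand. Its base $g[b]$ differs from $b$ by a finite set. Hence $\gamma$ hits $(b,i)$ if and only if it hits $(g[b],i)$.

For a promise of the first kind, the $d_m$ are disjoint, so $d_m\subseteq r^*$ for all large $m$. Thus $\bar d$ and $\langle g[d_m]:m<\omega\rangle$ are eventually equal and have the same representative. Both agree with that representative from $n$ on. So $g[d_m]=d_m$ for all $m\ge n$, and the two promises make the same demand on $\gamma$.

For a promise of the second kind, let $\gamma<\sup b$. The sets $b$ and $g[b]$ have a common final segment, so (P1) is the same for both promises. The hypothesis of (P2) fails, because for large $k$ we have $\beta_k,\beta_{k+1}\in r^*$, and then $\rho(\gamma,\beta_k)>\rho(\beta_k,\beta_{k+1})$ by (D2) and (D3).

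We have constructed a common extension of $p^0$ and $p^1$. So $\mathbb P$ is $\aleph_2$-c.c.

It follows that $\mathbb P$ preserves cardinals, cofinalities and CH. Counting nice names gives $2^{\aleph_1}\le\lambda$ in the extension. By the density argument in 4.1, the functions $c(\cdot,\alpha)\restriction\omega_1$ for $\omega_1\le\alpha<\lambda$ are distinct. Hence $2^{\aleph_1}=\lambda$.

### 4.3. Proof of (a)

Suppose $p$ forces that $A_0<A_1<\cdots$ are uncountable and that $c$ omits $i$ on $A_l\times A_m$ for all $l<m$. We may assume that $p$ decides each $\mu_m=\min A_m$ and that $\mu_m\in w^p$. Put $J_m=[\mu_m,\mu_{m+1})$.

In the extension define, for $\gamma\in J_m$,
$$H(\gamma)=\Bigl\{\alpha\in\bigcup_{l<m}A_l:c(\alpha,\gamma)=i\Bigr\},$$
and let
$$D_m=\{\gamma\in J_m:H(\gamma)\text{ is finite}\}.$$
Then $A_m\subseteq D_m$. Let $H'(\gamma)$ be $H(\gamma)$ if this set is finite, and its first $\omega$ elements otherwise.

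By $\sigma$-closure, build successively stronger conditions $p=p_0,p_1,\ldots$ as follows. For each $\gamma\in w^{p_k}\cap J_m$ and each $m$, the condition $p_{k+1}$ decides whether $\gamma\in A_m$, decides $H'(\gamma)$, and includes $H'(\gamma)$ in its domain. Let $q$ be the union, with domain $w$. Then $q$ decides the sets
$$a_m=A_m\cap w,\qquad d_m=D_m\cap w,$$
and $\min d_m=\mu_m$.

Choose $n$ such that $\bar d$ agrees with its representative from $n$ on, and put $a=\bigcup_{l<n}a_l$. If $\gamma\in(w\cap J_n)\setminus d_n$, then $H'(\gamma)$ is an infinite subset of $a$, so $\gamma$ hits $(a,i)$. We may therefore add the promise $(i,a,\bar d,n)$ to $q$.

Take a generic filter containing the resulting condition, and pick $\gamma\in A_n\setminus w$. By the promise, $c(\gamma,\beta)=i$ for some $\beta\in a\cup\bigcup_{m>n}d_m$. The choice of $i$ excludes $\beta\in a$. So $\beta\in d_m$ for some $m>n$. But then
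$$\gamma\in H(\beta)=H'(\beta)\subseteq w,$$
a contradiction.

### 4.4. Proof of (b)

Let $A,B$ be as in (b), and suppose that $c$ omits $i$ on $A\times B$. Let $b=\{\beta_0<\beta_1<\cdots\}$ consist of the first $\omega$ elements of $B$. By $\sigma$-closure, $b$ lies in the ground model.

Any condition can be extended so that $b\subseteq w$, and then the promise $(i,b,\operatorname{ran}\ell,w)$ can be added. So some promise $(i,b,I,X)$ occurs in the generic filter. No $\gamma\in A$ hits $(b,i)$. Hence (P1) and (P2) hold for all $\gamma\in A$.

Suppose $A\cup B$ is a clique. By (F2), $\rho(\gamma,\beta_k)\le\rho(\beta_k,\beta_{k+1})$ for all $\gamma\in A$ and all $k$. By (P2), $A$ is contained in the countable set $X$, a contradiction.

Suppose $A\cup B$ is independent. By (P1) and the countability of $I$, there is a $k$ such that $\ell(\cdot,\beta_k)$ is constant on an uncountable subset of $A$. Take $\gamma_0<\gamma_1<\cdots$ in that subset. By (F1),
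$$\rho(\gamma_0,\beta_k)>\rho(\gamma_1,\beta_k)>\cdots,$$
which is impossible. This proves Theorem A. ∎

## 5. Proof of Theorem B

The nested homogeneous sets below, and the use of ideals indexed by words of colours, come from [BHT, §3]. We allow repeated letters and choose the word so that two colours can be eliminated in each step down in cardinality.

Put $\theta=2^{<\kappa}$. Fix an infinite additively indecomposable ordinal $\eta$ with $\alpha\le\eta<\kappa$. Let $f$ colour $[\theta^{+n}]^2$ with finitely many colours, with no homogeneous set of type $\kappa+\eta$. We show that $f$ uses at least $2n$ colours.

Let $S(X)$ be the set of colours $j$ such that $X$ contains a $j$-homogeneous set of type $\kappa$.

**Proposition 4.** Let $\mu=\theta^{+m}$ with $m<n$, and let $T\subseteq\theta^{+n}$ have size $\mu^+$. Then $|S(T)|\ge2$. If $m\ge1$, there is $T'\subseteq T$ of size $\mu$ with $|S(T')|\le|S(T)|-2$.

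By induction, the proposition gives $|S(T)|\ge2(m+1)$ whenever $|T|=\theta^{+(m+1)}$. So it implies Theorem B.

To prove the proposition, shrink $T$ to order type $\mu^+$ and identify it with $\mu^+$. The words "bounded" and "unbounded" refer to $\mu^+$. Since $\kappa$ is regular, $\theta^{<\kappa}=\theta$. Hence $\mu^{<\kappa}=\mu$ and $\operatorname{cf}\mu\ge\kappa$. Write
$$G_j(\delta)=\{\gamma<\delta:f(\gamma,\delta)=j\}.$$

### 5.1. Words and ideals

A *word* is a finite sequence of colours. A *subword* is obtained by deleting letters. Concatenation is written as juxtaposition.

Define *$\sigma$-sets* by recursion on the word $\sigma$. For the empty word, they are the singletons. A $j\sigma$-set is a union $\bigcup_{\xi<\eta}K_\xi$ of $\sigma$-sets such that, for $\xi<\zeta$, we have $K_\xi<K_\zeta$ and $f$ is constantly $j$ on $K_\xi\times K_\zeta$. All these sets have size less than $\kappa$.

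The following facts hold by induction on the length of the word. The second uses the indecomposability of $\eta$.

**(W1)** A $\sigma$-set contains a $\tau$-set for every subword $\tau$ of $\sigma$. In particular, it contains a $j$-homogeneous set of type $\eta$ for each letter $j$ of $\sigma$.

**(W2)** If a $\sigma$-set is partitioned into finitely many pieces, some piece contains a $\sigma$-set.

**(W3)** For a colour $i$, a $\tau i$-set is a disjoint union of $i$-homogeneous sets of type $\eta$, called its *cells*, such that any choice of one point from each cell is a $\tau$-set.

Call $X\subseteq\mu^+$ *$\sigma$-full* if $|X|\ge\mu$, $X$ contains a $\sigma$-set, and every letter of $\sigma$ belongs to $S(X)$. Let $\mathcal I_\sigma$ consist of the unions of fewer than $\kappa$ sets that are not $\sigma$-full. This is a $\kappa$-complete ideal, possibly improper. Every set outside $\mathcal I_\sigma$ is $\sigma$-full.

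For unbounded $Z$, put
$$\Sigma(Z)=\{\sigma:\text{some bounded subset of }Z\text{ is not in }\mathcal I_\sigma\}.$$
This set contains the empty word, since $\operatorname{cf}\mu\ge\kappa$. It is closed under subwords by (W1), and it is monotone in $Z$.

**Lemma 5.** If $Z$ is unbounded and $j\sigma\notin\Sigma(Z)$, there is an unbounded $Y\subseteq Z$ such that $Y\cap G_j(\delta)\in\mathcal I_\sigma$ for every $\delta\in Y$.

*Proof.* Suppose not. Then for every $Y\subseteq Z$ the set
$$Y^*=\{\delta\in Y:Y\cap G_j(\delta)\in\mathcal I_\sigma\}$$
is bounded, since otherwise $Y^*$ would be as required.

Take $M\prec H(\chi)$ of size $\mu$, closed under sequences of length less than $\kappa$, with $\mu+1\subseteq M$ and $f,Z,\mathcal I_\sigma\in M$. Let $\delta=\min(Z\setminus M)$, so that $Z\cap\delta\subseteq M$. The family
$$\mathcal Y=\{Y\in M:\delta\in Y\subseteq Z\}$$
contains $Z$ and is closed under intersections of fewer than $\kappa$ members. For $Y\in\mathcal Y$, the bounded set $Y^*$ belongs to $M$, hence is a subset of $M$. So $\delta\notin Y^*$, that is,
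$$Y\cap G_j(\delta)\notin\mathcal I_\sigma\qquad\text{for all }Y\in\mathcal Y.\tag{4}$$

Since $j\sigma\notin\Sigma(Z)$, the set $Z\cap\delta$ is a union of fewer than $\kappa$ pieces, none of them $j\sigma$-full. For one piece $P$, the set $P\cap Y\cap G_j(\delta)$ is $\sigma$-full for all $Y\in\mathcal Y$. Otherwise we could choose a counterexample $Y$ for each piece and intersect them, contradicting (4).

Recursively choose $\sigma$-sets $K_\xi\subseteq P\cap G_j(\delta)$ for $\xi<\kappa$. At stage $\xi$, the set $U=\bigcup_{\zeta<\xi}K_\zeta$ is a subset of $M$ of size less than $\kappa$, so $U\in M$. Thus
$$Y=\{y\in Z:U\subseteq G_j(y)\}$$
belongs to $\mathcal Y$. Choose $K_\xi$ inside $P\cap Y\cap G_j(\delta)$.

The first $\eta$ of these sets form a $j\sigma$-set. The minima of all of them form a $j$-homogeneous set of type $\kappa$. Since $P$ is also $\sigma$-full, it is $j\sigma$-full, a contradiction. ∎

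### 5.2. Proof of Proposition 4

**Choosing the word.** Higman's lemma [Hi] says that in every infinite sequence of words over a finite alphabet, some word is a subword of a later one. Consequently there is no infinite strictly decreasing sequence of subword-closed sets of words. So there is an unbounded $Z$ such that $\Sigma(Y)=\Sigma(Z)$ for all unbounded $Y\subseteq Z$. Call this common set $\Sigma$.

For $\sigma\in\Sigma$, let $O(\sigma)=\{j:j\sigma\in\Sigma\}$. Choose $\sigma_0\in\Sigma$ with $O=O(\sigma_0)$ of least size. If $\tau\sigma_0\in\Sigma$, closure under subwords gives $O(\tau\sigma_0)\subseteq O$, and minimality gives equality. By induction, $\tau\sigma_0\in\Sigma$ for every word $\tau$ over $O$. In particular, every word over $O$ belongs to $\Sigma$.

Now let $\tau$ list the elements of $O$, and put $\sigma=\tau\sigma_0$. Then $\sigma\in\Sigma$ and $O(\sigma)=O$. Apply Lemma 5 once for each colour outside $O$. This gives an unbounded $Y\subseteq Z$ with
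$$Y\cap G_j(\delta)\in\mathcal I_\sigma\qquad\text{for all }\delta\in Y\text{ and }j\notin O.\tag{5}$$

Choose a bounded $A\subseteq Y$ with $A\notin\mathcal I_\sigma$. Applying (5) to a point $\delta\in Y$ above $A$ shows that $O\ne\emptyset$. Since $A$ is $\sigma$-full, $O\subseteq S(T)$.

**A test set above $A$.** For each $i\in O$, the word $\tau i$ belongs to $\Sigma$. So the part of $Y$ above $A$ contains a $\tau i$-set $K_i$. Put $K=\bigcup_{i\in O}K_i$, a set of size less than $\kappa$.

Let $A'$ be the set of $\gamma\in A$ such that:

1. $f(\gamma,\delta)\in O$ for all $\delta\in K$;
2. for every $i\in O$ and every cell $b$ of $K_i$, the function $f(\gamma,\cdot)$ is not constantly $i$ on $b$.

The points failing condition 1 form a set in $\mathcal I_\sigma$, by (5) and $\kappa$-completeness.

For a cell $b$ of $K_i$, consider the set of $\gamma\in A$ joined in colour $i$ to all of $b$. It contains no $i$-homogeneous set of type $\kappa$, since such a set together with $b$ would be homogeneous of type $\kappa+\eta$. As $i$ is a letter of $\sigma$, it is not $\sigma$-full. There are fewer than $\kappa$ cells, so the points failing condition 2 also form a set in $\mathcal I_\sigma$.

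Thus $A'\notin\mathcal I_\sigma$. In particular, $|A'|=\mu$.

**Eliminating two colours.** For $\gamma\in A'$, let $Q(\gamma)$ be the set of $j\in O$ for which there is a $j$-homogeneous $b\subseteq K$ of type $\eta$ on which $f(\gamma,\cdot)$ is constantly $j$.

Fix $i\in O$. From each cell of $K_i$, choose a point $\delta$ with $f(\gamma,\delta)\ne i$. By (W3), the chosen points form a $\tau$-set, and on it $f(\gamma,\cdot)$ takes values in $O\setminus\{i\}$. By (W2), it contains a $\tau$-set on which $f(\gamma,\cdot)$ has a constant value $j\in O\setminus\{i\}$. Since $j$ is a letter of $\tau$, (W1) gives $j\in Q(\gamma)$.

So for every $i\in O$, the set $Q(\gamma)\subseteq O$ has an element different from $i$. As $O\neq\emptyset$, it follows that $|Q(\gamma)|\ge2$. This proves $|S(T)|\ge2$.

Finally suppose $m\ge1$. Then $\mu$ is regular and greater than $\theta$, while there are at most $\theta$ functions from $K$ to $O$. Choose $T'\subseteq A'$ of size $\mu$ such that $f(\gamma,\cdot)\restriction K$ is the same for all $\gamma\in T'$. Let $Q$ be the common value of $Q(\gamma)$.

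For each $j\in Q$, there is a $j$-homogeneous set of type $\eta$ that lies above $T'$ and is joined in colour $j$ to all of $T'$. Since there is no homogeneous set of type $\kappa+\eta$, we have $j\notin S(T')$. Therefore $Q\subseteq S(T)\setminus S(T')$, and $|Q|\ge2$. This proves Proposition 4, and with it Theorem B. ∎

## 6. Remaining questions

For finite $k\ge2$, consider the least ordinal $\alpha$ for which $\omega_3\to(\alpha)^2_k$ can fail in a model of CH. By [Sh] it is $\omega_1\cdot\omega$ for $k=2$. By Theorem A and [BHT] it is $\omega_1+\omega$ for every $k\ge4$. For $k=3$, Theorem B and [Sh] place it between $\omega_1\cdot2$ and $\omega_1\cdot\omega$. Two questions are not settled here.

1. Does CH imply $\omega_3\to(\omega_1\cdot2)^2_3$?
2. Is CH consistent with $\omega_{n+1}\not\to(\omega_1+\omega)^2_{2n}$ for $n\ge3$?
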